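# A short proof of Verma Howe duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Verma Howe duality of Lacabanne, Tubbenhauer and Vaz. One argument covers the classical case and the quantum case over any field. Its key step is the Cayley–Hamilton theorem for a tridiagonal matrix. We also correct the hypothesis. For the standard action, two assertions of the original theorem fail when one of the parameters is an integer. We prove all the other assertions for that action, and show that a modified action satisfies all of them.

## 1. Introduction

Lacabanne, Tubbenhauer and Vaz [LTV] found a version of Howe's $(\mathrm{GL}_2,\mathrm{GL}_n)$ duality [Ho] in which symmetric powers are replaced by Verma modules. Their main theorem [LTV, §2.2] concerns a direct sum $P$ of $n$-fold tensor products of Verma modules, with "admissible" parameters $\lambda_1,\dots,\lambda_n$. It makes three assertions:

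- $U_q(\mathfrak{gl}_2)$ and $U_q(\mathfrak{gl}_n)$ have commuting actions on $P$.
- Each acts densely in the centralizer of the other.
- $P$ is a multiplicity-free sum of simple Verma modules tensored with simple dense modules.

**Previous work.** To my knowledge, [LTV] contains the only proof. It obtains the $\mathfrak{gl}_2$-decomposition from tilting theory. It then writes down Gelfand–Tsetlin vectors, found with computer help, and checks by a long calculation that they diagonalize the Casimir elements. The quantum case is deduced by a flatness argument, together with results of Mathieu [Mat] and Mazorchuk [Maz].

Two other results are close to our key step, Proposition 5, although we do not use them. Jackson and Kerler [JK] proved that the singular vectors of a given weight in a tensor power of a generic Verma module form a simple braid group module. Flores and Peltola [FP, Proposition 1.3] prove that, for generic $q$, the centralizer of $U_q(\mathfrak{sl}_2)$ on a tensor product of finite-dimensional simple modules is generated by operators on adjacent factors.

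**What is new.**

1. *The proof* (Section 3). The elements $f_ie_i$ of $U_q(\mathfrak{gl}_n)$ are tridiagonal in the monomial basis. Cayley–Hamilton turns $f_1e_1$ into an operator of rank one, and the other $f_ie_i$ then produce a full matrix algebra. No Casimir eigenvalues, Gelfand–Tsetlin formulas, classification or deformation are needed. Beyond linear algebra, the only outside input is Jacobson's density theorem.

2. *The range of validity* (Theorems 1 and 2). Of the partial sums in the admissibility condition, only the total sum matters. On the other hand, [LTV] explicitly allows some $\lambda_i$ to be integers, and then the theorem is **false for the action constructed there**. We determine exactly which assertions fail, and repair them by changing the action.

The application to braid groups in [LTV] is not discussed here.

## 2. Statement

**Scalars.** Let $\Bbbk$ be any field and let $q\in\Bbbk^\times$ not be a root of unity. We write elements of $\Bbbk^\times$ as $q^x$, with $q^{x+y}=q^xq^y$, and call $x$ an *exponent*. Put
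$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}}.$$
In the *classical case*, $\Bbbk$ has characteristic zero and exponents are elements of $\Bbbk$. One then reads $[x]=x$, uses ordinary weights, and replaces $K$ and all powers of $q$ by $1$ in the formulas for raising and lowering operators. Our arguments cover both cases.

Call $x$ *integral* if $[x+k]=0$ for some $k\in\mathbb Z$. Classically this means $x\in\mathbb Z$, and in the quantum case it means $q^x\in\pm q^{\mathbb Z}$. The integral exponents form a group. Nonintegrality is the condition written $x\notin\mathbb Z$ in [LTV], where the corresponding quantum numbers are taken to be nonzero.

Fix exponents $\lambda=(\lambda_1,\dots,\lambda_n)$, and write $|\lambda|=\sum_i\lambda_i$. The tuple $\lambda$ is *admissible* if, after some reordering, all sums $\lambda_1+\dots+\lambda_k$ with $1\le k\le n$ are nonintegral. In particular, $|\lambda|$ is then nonintegral.

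**The actions.** Let $U=U_q(\mathfrak{gl}_2)$, with generators $E,F,L_1^{\pm1},L_2^{\pm1}$, and put $K=L_1L_2^{-1}$. Let $U'=U_q(\mathfrak{gl}_n)$, with generators $e_i,f_i,\ell_i^{\pm1}$ and simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$. The coproduct is
$$\Delta E=E\otimes K+1\otimes E,\qquad \Delta F=F\otimes1+K^{-1}\otimes F,$$
and likewise for $U'$.

The dual Verma module $M^x$ has a basis $m_k$, $k\in\mathbb N=\{0,1,\dots\}$. The vector $m_k$ has weight $(x-k,k)$, and
$$Em_k=[k]m_{k-1},\qquad Fm_k=[x-k]m_{k+1}.$$
Define the $U$-module
$$P=\bigoplus_{\mu\in\lambda+\mathbb Z^n}V^\mu,\qquad V^\mu=M^{\mu_1}\otimes\dots\otimes M^{\mu_n}.$$
Denote $m_{s_1}\otimes\dots\otimes m_{s_n}\in V^\mu$ by $v_s$, or by $X^aY^s$ with $a=\mu-s$. The *standard action* of $U'$ gives $V^\mu$ the weight $\mu$, and
$$
\begin{aligned}
e_iX^aY^s&=q^{s_i-s_{i+1}}[a_{i+1}]\,X^{a+\alpha_i}Y^s+[s_{i+1}]\,X^aY^{s+\alpha_i},\\
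f_iX^aY^s&=[a_i]\,X^{a-\alpha_i}Y^s+q^{a_{i+1}-a_i}[s_i]\,X^aY^{s-\alpha_i}.
\end{aligned}\tag{1}
$$

This is the action of [LTV, §3.2]. The first exponent is misprinted there as $a_i-a_{i+1}$; the coproduct gives the one above. We use left modules throughout. To obtain right $U'$-modules, apply the anti-automorphism that exchanges $e_i$ and $f_i$ and fixes the $\ell_i$.

For $g\in\mathbb Z$ and $t\in\mathbb N$, let $M_{g,t}$ be the Verma module for $U$ of highest weight $(|\lambda|+g-t,\,t)$. Let $D_{g,t}\subset P$ be the space of vectors of this weight that are killed by $E$. This is the module called $\mathtt D^{g-t,t}$ in [LTV]; Section 5 recovers the descriptions given there.

An algebra *acts densely in* a ring of operators on $P$ if each of these operators agrees, on any given finite subset of $P$, with some element of the algebra.

**Theorem 1.** *Let $n\ge2$.*

*(a) For every $\lambda$, the formulas (1) define an action of $U'$ on $P$ that commutes with $U$.*

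*Now assume that $|\lambda|$ is nonintegral, as it is for every admissible $\lambda$.*

*(b) There is an isomorphism of $U\otimes U'$-modules*
$$P\cong\bigoplus_{g\in\mathbb Z,\ t\in\mathbb N}M_{g,t}\otimes D_{g,t}.\tag{2}$$
*The $M_{g,t}$ are simple and pairwise nonisomorphic. The $D_{g,t}$ are pairwise nonisomorphic and have only scalar endomorphisms. They are dense modules: the weights of $D_{g,t}$ are all $\mu\in\lambda+\mathbb Z^n$ with $|\mu|=|\lambda|+g$, each with multiplicity $\binom{t+n-2}{t}$.*

*(c) $U$ acts densely in $\operatorname{End}_{U'}(P)$.*

*(d) If no $\lambda_i$ is integral, then every $D_{g,t}$ is simple and $U'$ acts densely in $\operatorname{End}_U(P)$.*

**Theorem 2.** *Let $n\ge2$. Suppose that $|\lambda|$ is nonintegral and some $\lambda_j$ is integral.*

*(a) For the standard action, no $D_{g,t}$ is simple, and $U'$ does not act densely in $\operatorname{End}_U(P)$.*

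*(b) There is another action of $U'$ on $P$, commuting with $U$ and with the same weight spaces, for which all conclusions of Theorem 1(b)–(d) hold.*

Thus commuting actions with all the properties asserted in [LTV] exist for every admissible $\lambda$. The standard action has all these properties exactly when no $\lambda_i$ is integral.

For $n=1$ only $t=0$ occurs. The decomposition (2) is then the definition of $P$, the $D_{g,0}$ are distinct characters, and the density argument in §3.5 applies unchanged.

## 3. Proof of Theorem 1

### 3.1. The actions commute

The span of the $X^a$ is a $U'$-module in which $X^a$ has weight $a$ and
$$e_iX^a=[a_{i+1}]X^{a+\alpha_i},\qquad f_iX^a=[a_i]X^{a-\alpha_i}.$$
This is the usual oscillator representation [Ha]. The defining relations reduce to the identities $[x][y+1]-[y][x+1]=[x-y]$ and $[x+1]+[x-1]=[2][x]$. The same formulas make the span of the $Y^s$ a module, and (1) is the tensor product of these two modules.

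Each algebra preserves the weights of the other, and $e_i,f_i$ involve only the tensor factors $i$ and $i+1$. So it suffices to check commutation for $n=2$. Write $(a,b;c,d)=X_1^aX_2^bY_1^cY_2^d$. In each commutator three monomials occur, and the coefficients of two cancel immediately. What remains is
$$
\begin{aligned}
(Ee_1-e_1E)(a,b;c,d)&=q^{-d}[d]\,\theta\cdot(a+1,b;c,d-1),\\
(f_1F-Ff_1)(a,b;c,d)&=q^{-a}[a]\,\theta\cdot(a-1,b;c,d+1),\\
(Ef_1-f_1E)(a,b;c,d)&=q^{b}[c]\,\eta\cdot(a,b+1;c-1,d),\\
(e_1F-Fe_1)(a,b;c,d)&=q^{c}[b]\,\eta\cdot(a,b-1;c+1,d),
\end{aligned}
$$
where
$$
\begin{aligned}
\theta&=q^b\bigl(q[c+1]-[c]\bigr)-q^c\bigl(q[b+1]-[b]\bigr),\\
\eta&=q^{-a}\bigl([d+1]-q[d]\bigr)-q^{-d}\bigl([a+1]-q[a]\bigr).
\end{aligned}
$$
Both vanish, since $q[x+1]-[x]=q^{x+1}$ and $[x+1]-q[x]=q^{-x}$. This proves (a).

### 3.2. Singular vectors

Fix $\mu$. Let $V_t\subset V^\mu$ be the span of the $v_s$ of degree $|s|=t$, with $V_{-1}=0$. Put
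$$H_t=V_t\cap\ker E,\qquad B_t=\operatorname{span}\{v_s\in V_t: s_1=0\},$$
and let $\pi:V_t\to B_t$ be the coordinate projection. We add a superscript $\mu$ when needed. If $|\mu|=|\lambda|+g$, then $H_t^\mu$ is the $\mu$-weight space of $D_{g,t}$.

Call $\mu$ *regular* if $[\mu_i-k]\neq0$ for all $i$ and all $k\in\mathbb N$. The next lemma is standard; compare [JK].

**Lemma 3.**

*(i) $EV_t=V_{t-1}$, and $\pi:H_t\to B_t$ is bijective. Hence $\dim H_t=\binom{t+n-2}{t}$.*

*(ii) If $|\mu|$ is nonintegral, then $(h_j)\mapsto\sum_jF^{t-j}h_j$ is a bijection $\bigoplus_{j\le t}H_j\to V_t$. Hence $V_t=H_t\oplus FV_{t-1}$.*

*(iii) If $\mu$ is regular, then $V_t=B_t+FV_{t-1}$.*

*Proof.* (i) Split off the first tensor factor and write $v\in V_t$ as $\sum_{k=0}^tm_k\otimes w_k$. Then
$$Ev=\sum_{k=0}^{t-1}m_k\otimes\bigl([k+1]Kw_{k+1}+Ew_k\bigr).$$
So $w_0$ and $Ev$ can be prescribed arbitrarily, and they determine $w_1,\dots,w_t$.

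(ii) For $h\in H_j$ and $k\ge1$, the defining relations give
$$EF^kh=[k]\,[\,|\mu|-2j-k+1\,]\,F^{k-1}h,\tag{3}$$
and the coefficient is nonzero. By induction on $t$, the restriction of our map to $\bigoplus_{j<t}H_j$, followed by $E$, is a bijection onto $V_{t-1}$. So this restriction is injective, and its image is a complement to $H_t$.

(iii) We have
$$F(m_k\otimes w)=[\mu_1-k]\,m_{k+1}\otimes w+K^{-1}m_k\otimes Fw.$$
Modulo $FV_{t-1}$, we can therefore lower the first index until it is $0$. ∎

From now on $|\lambda|$ is nonintegral. By (ii), the natural maps $M_{g,t}\otimes D_{g,t}\to P$ give the decomposition (2). Formula (3) shows that the $M_{g,t}$ are simple. They have distinct highest weights and, being Verma modules, only scalar endomorphisms. Part (i) gives the weight multiplicities of $D_{g,t}$.

### 3.3. The key step

Let $\mu$ be regular. The element $T_i=f_ie_i$ preserves $V_t$ and commutes with $U$. By (1),
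$$T_iv_s=[\mu_i-s_i][s_{i+1}]\,v_{s+\alpha_i}+(*)\,v_s+q^{(*)}[\mu_{i+1}-s_{i+1}][s_i]\,v_{s-\alpha_i},$$
where the values of the starred quantities do not matter.

An *$i$-string* consists of the $v_s$ with a fixed value $N$ of $s_i+s_{i+1}$ and with all other entries of $s$ fixed. List it in order as $u_0,\dots,u_N$, starting from either end. On its span, $T_i$ is tridiagonal. By regularity, all entries adjacent to the diagonal are nonzero. Hence
$$T_i^ku_0\in\Bbbk^\times u_k+\operatorname{span}(u_0,\dots,u_{k-1})\qquad(0\le k\le N).\tag{4}$$
So either end of a string generates its span under $T_i$. The same holds for the transpose of $T_i$ and the dual basis.

Let $C\subset U'$ be the unital subalgebra generated by $T_2,\dots,T_{n-1}$. It does not change $s_1$, so it preserves $B_t$ and commutes with $\pi$. Put
$$v^\circ=v_{(0,t,0,\dots,0)}\in B_t,$$
and let $\xi\in B_t^*$ be the functional that takes the coefficient of $v^\circ$.

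**Lemma 4.** *$Cv^\circ=B_t$ and $\xi C=B_t^*$.*

*Proof.* The vector $v^\circ$ is an end of a $2$-string, so $Cv^\circ$ contains every $v_{(0,s_2,t-s_2,0,\dots,0)}$. Each of these is an end of a $3$-string. Continuing in this way, we obtain every basis vector of $B_t$. (For $n=2$, $B_t=\Bbbk v^\circ$.) The transposes give the second statement in the same way. ∎

The next proof uses a rank-one operator, in the manner of James's submodule theorem or Norton's irreducibility test.

**Proposition 5.** *Let $\mu$ be regular, with $|\mu|$ nonintegral. For every $\varphi\in\operatorname{End}_\Bbbk(H_t)$, some element of the algebra generated by $T_1,\dots,T_{n-1}$ acts as $\varphi$ on $H_t$ and as zero on $V_0,\dots,V_{t-1}$.*

*Proof.* Let $Q_k$ be the degree $k$ part of $M^{\mu_1}\otimes M^{\mu_2}$, so $\dim Q_k=k+1$. Let $\chi$ be the characteristic polynomial of $T_1$ on $Q_{t-1}$. It has degree $t$. Put
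$$p=\chi(T_1).$$
By Cayley–Hamilton, $p$ kills $Q_{t-1}$. Since $p$ commutes with $E$ and $EQ_k=Q_{k-1}$, it kills $Q_k$ for all $k<t$. Thus
$$pv_s=0\quad\text{whenever }s_1+s_2<t.$$
In particular, $p$ kills $V_0,\dots,V_{t-1}$, and it kills every basis vector of $B_t$ other than $v^\circ$.

Let $z=pv^\circ$. The vector $v^\circ$ is an end of a $1$-string with $t+1$ elements, and $\deg\chi=t$, so $z\ne0$ by (4). Also $Ez=pEv^\circ=0$, so $z\in H_t$. Since $z$ lies in the span of that string, $\pi z$ is a multiple of $v^\circ$. It is a nonzero multiple by Lemma 3(i). Lemma 4 gives $\pi(Cz)=B_t$, and hence $Cz=H_t$.

For $x,y\in C$, the element $xpy$ acts on $B_t$ by
$$v\longmapsto\xi(yv)\,xz.$$
Here $xz$ is an arbitrary vector of $H_t$ and $\xi y$ is an arbitrary functional on $B_t$. So every linear map $B_t\to H_t$ is induced by a sum of elements $xpy$.

Extend $\varphi$ by zero to $V_t=H_t\oplus FV_{t-1}$. Choose such a sum $u$ that agrees with $\varphi$ on $B_t$. It kills $V_0,\dots,V_{t-1}$, and therefore also $FV_{t-1}$. Hence $u=\varphi$ on $B_t+FV_{t-1}$, which is $V_t$ by Lemma 3(iii). ∎

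### 3.4. Passing between weight spaces

**Lemma 6.** *If $\mu$ is a regular weight of $D_{g,t}$, then $H_t^\mu$ generates $D_{g,t}$.*

*Proof.* On weights, $e_i$ moves one unit from place $i+1$ to place $i$, and $f_i$ moves one unit the other way. Consider a move out of place $j$, applied to $V_t^\kappa$. By (1), its matrix in the bases $(v_s)$, ordered by $s_j$, is triangular. Up to powers of $q$, the diagonal entries are $[\kappa_j-s_j]$. The move is therefore injective if $\kappa_j\in\mu_j-\mathbb N$.

Let $\nu=\mu+\sum_ik_i\alpha_i$ be any weight of $D_{g,t}$. First apply the $e_i^{k_i}$ with $k_i>0$, in increasing order of $i$. Then apply the $f_i^{-k_i}$ with $k_i<0$, in decreasing order of $i$. No place gives away a unit after receiving one, so every move is injective. We obtain an injection $H_t^\mu\to H_t^\nu$, and it is onto because the dimensions agree. ∎

### 3.5. Conclusion

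Every $D_{g,t}$ has a regular weight. Indeed, some $\lambda_j$ is nonintegral because $|\lambda|$ is. Take $\mu_i=\lambda_i-N$ for $i\ne j$, with $N$ large, and choose $\mu_j$ so that $|\mu|=|\lambda|+g$.

*Simplicity.* By Proposition 5 and Lemma 6, every nonzero vector of regular weight generates $D_{g,t}$. If no $\lambda_i$ is integral, then every weight is regular. A nonzero submodule contains a nonzero weight vector, so in this case $D_{g,t}$ is simple.

*Homomorphisms.* Here we assume only that $|\lambda|$ is nonintegral. Let $\psi:D_{g,t}\to D_{g',t'}$ be a homomorphism. If $g\ne g'$, the two modules have no common weight, so $\psi=0$. Otherwise choose a regular weight $\mu$. By Lemma 6, $\psi$ is determined by its restriction $H_t^\mu\to H_{t'}^\mu$.

- If $t=t'$, this restriction commutes with $\operatorname{End}_\Bbbk(H_t^\mu)$ by Proposition 5. So $\psi$ is a scalar.
- If $t\ne t'$, Proposition 5 gives an element of $U'$ acting as $1$ on one of $H_t^\mu,H_{t'}^\mu$ and as $0$ on the other. So $\psi=0$.

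This completes (b).

*Density.* In each of the families $(M_{g,t})$ and $(D_{g,t})$, endomorphisms are scalar and homomorphisms between different members vanish. So (2) gives
$$
\operatorname{End}_{U'}(P)=\prod_{g,t}\operatorname{End}_\Bbbk(M_{g,t})\otimes1,\qquad
\operatorname{End}_U(P)=\prod_{g,t}1\otimes\operatorname{End}_\Bbbk(D_{g,t}).\tag{5}
$$
These two rings commute with each other.

Jacobson's density theorem [La, XVII, §3] says that if $P$ is a semisimple module over a ring $R$, then $R$ acts densely in the ring of operators commuting with $\operatorname{End}_R(P)$. Taking $R=U$ proves (c). When the $D_{g,t}$ are simple we may also take $R=U'$, which completes (d). ∎

## 4. Proof of Theorem 2

The obstruction is already visible in the classical case for the admissible parameter $\lambda=(\tfrac12,0)$. Then $D_{0,0}$ has the basis $X_1^{1/2-k}X_2^k$, $k\in\mathbb Z$, on which $e_1=X_1\partial_{X_2}$ and $f_1=X_2\partial_{X_1}$. The vectors with $k\ge0$ span a proper submodule. In particular, $e_1$ is not injective, contrary to a step in the simplicity proof of [LTV, §3.1]. This behaviour of modules with one-dimensional weight spaces is well known; see [BBL].

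*Proof of (a).* After shifting $\lambda_j$ by an integer, which does not change $P$, we may assume $[\lambda_j]=0$. Let $P^+$ be the span of the $X^aY^s$ with $a_j\in\lambda_j+\mathbb N$. Every term of (1) that lowers $a_j$ carries the factor $[a_j]$, so $P^+$ is stable under $U'$.

The space $P^+$ contains $H_t^\mu$ if $\mu_j=\lambda_j+t$, and meets it in zero if $\mu_j=\lambda_j-1$. Both kinds of weight occur in each $D_{g,t}$. So $P^+\cap D_{g,t}$ is a proper nonzero submodule. By (5), some element of $\operatorname{End}_U(P)$ does not preserve it, so density fails. ∎

*Proof of (b).* Choose an exponent $c$ such that all $\lambda_i+c$ and $|\lambda|+nc$ are nonintegral. Classically, $c=1/N$ works for all large $N$. In the quantum case, $\Bbbk$ contains either $\mathbb Q$ or a rational function field in $q$ over a finite field, so $\Bbbk^\times$ has infinite rank. Take $q^c$ with no positive power in the group generated by $-1,q,q^{\lambda_1},\dots,q^{\lambda_n}$.

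Take the modules of Theorem 1 for the parameter $\lambda+(c,\dots,c)$, and tensor them with the one-dimensional $U'$-module of weight $(-c,\dots,-c)$. The resulting modules $\widetilde D_{g,t}$ are simple, pairwise nonisomorphic, and have only scalar endomorphisms. By Theorem 1(b), $\widetilde D_{g,t}$ has the same weights and multiplicities as $D_{g,t}$.

Choose weight-preserving linear bijections $\widetilde D_{g,t}\to D_{g,t}$. Through (2), they define a new action of $U'$ on $P$ that commutes with $U$ and has the same weight spaces. The density argument of §3.5 applies to it unchanged. ∎

## 5. The models of the dense modules used in [LTV]

Theorems 1 and 2 are now proved. This section matches $D_{g,t}$ with the two descriptions in [LTV].

**Determinants.** In the classical case, [LTV] realizes the dense module as the span of the vectors
$$X^a\prod_{i=1}^{n-1}(X_iY_{i+1}-X_{i+1}Y_i)^{l_i},\qquad |l|=t,\quad |a|=|\lambda|+g-2t.$$
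Put $y_i=Y_i/X_i$. Then $V^\mu=X^\mu\,\Bbbk[y_1,\dots,y_n]$, and $E$ acts as $\sum_i\partial/\partial y_i$. The kernel of this derivation consists of the polynomials in the differences
$$y_{i+1}-y_i=\frac{X_iY_{i+1}-X_{i+1}Y_i}{X_iX_{i+1}}.$$
So the span above is exactly $D_{g,t}$.

**Gelfand–Tsetlin patterns.** We again treat both cases. Assume, as the definition of the patterns in [LTV] requires, that every sum $\lambda_1+\dots+\lambda_k$ is nonintegral. Let $P^{(k)}$ be the module built from $\lambda_1,\dots,\lambda_k$. Let $D^{(k)}(x,c)$ be its space of vectors of $U$-weight $(x,c)$ that are killed by $E$.

The proof of Lemma 3(i) works equally well with the last tensor factor. Taking the coefficient of $m_0$ in that factor therefore identifies $D^{(n)}(x,c)$ with the degree $c$ part of $P^{(n-1)}$, as a $U_q(\mathfrak{gl}_{n-1})$-module. Lemma 3(ii), which also holds for a single factor, now gives
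$$D^{(n)}(x,c)\cong\bigoplus_{x'\in\lambda_1+\dots+\lambda_{n-1}+\mathbb Z}\ \bigoplus_{c'=0}^{c}D^{(n-1)}(x',c').$$
The space $D^{(1)}(x,c)$ is a line if $c=0$ and is zero otherwise. Iterating splits $D_{g,t}$ into lines indexed by the sequences $(x_k,c_k)_{1\le k\le n}$ with
$$x_k\in\lambda_1+\dots+\lambda_k+\mathbb Z,\qquad x_n=|\lambda|+g-t,\qquad 0=c_1\le\dots\le c_n=t.$$
These are the two-diagonal patterns of [LTV], with rows $(x_k,c_k,0,\dots,0)$.

The rows have their usual meaning: a central element $Z$ of $U'$ acts on $D^{(n)}(x,t)$ as it does on a module of highest weight $(x,t,0,\dots,0)$. To see this, write $Z$ in the basis $\pi^{-1}(v_s)$ of $H_t^\mu$. Its entries are Laurent polynomials in the $q^{\mu_i}$, or classically polynomials in the $\mu_i$. Theorem 1(b), applied to indeterminate parameters, shows that this matrix is scalar and invariant under $\mu\mapsto\mu+\alpha_i$. So it depends only on $|\mu|$, and we may evaluate it at $\mu=(x,t,0,\dots,0)$.

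At this weight, $h=\pi^{-1}(v^\circ)\in H_t^\mu$ is a highest weight vector for $U'$. It involves only $X_1,X_2,Y_1,Y_2$, so $e_ih=0$ for $i\ge2$. Finally, $\pi e_1h=q^{-t}[\mu_2-t]\,v^\circ=0$, so $e_1h=0$ by Lemma 3(i).
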